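\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Cor}{Cor}

\begin{document}
\title[Random intermittent maps via monotone densities]{Decay of correlation for random intermittent maps via monotone densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Bahsoun, Bose and Duan: for i.i.d.\ compositions of finitely many Liverani--Saussol--Vaienti maps with smallest parameter $\alpha<1$, annealed correlations are $\mathcal O(n^{1-1/\alpha})$. The proof works directly with decreasing densities. It needs no tower or induced map, no distortion bound, no large deviation estimate and no renewal theory.
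\end{abstract}
\maketitle

\section{Introduction}
An indifferent fixed point slows the mixing of an expanding interval map to a polynomial rate. For the map $T_\alpha$ in \eqref{eq:lsv}, with $0<\alpha<1$, Liverani, Saussol and Vaienti \cite{LSV} used a cone of decreasing densities to bound correlations by a multiple of $n^{1-1/\alpha}(\log n)^{1/\alpha}$. The rate $n^{1-1/\alpha}$ is due to Young \cite{Y} and Hu \cite{H}, and it cannot be improved; see Gou\"ezel \cite{G}.

\bigskip

Bahsoun, Bose and Duan \cite{BBD} drew the map at each step independently from a finite family, and proved that the averaged, or annealed, system inherits the rate of its fastest member. Their proof constructs a tower, controls distortion by the Koebe principle, estimates return times by Hoeffding's inequality, and then applies the main theorems of \cite{Y}. We ask how much of this machinery the result needs.

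\bigskip

We show that convexity of the branches can replace all of it. A decreasing density has a concave distribution function, so Jensen's inequality averages out the randomness in one line. The resulting estimate shows that, after $k$ steps, the density lies above a fixed fraction of its mass, up to an error $\mathcal O(k^{1-1/\alpha})$. Subtracting a constant keeps a density decreasing, so this step can be repeated, and taking $k$ proportional to the elapsed time gives the rate with no logarithmic loss. A pigeonhole argument then reduces H\"older observables to decreasing densities.

\bigskip

Section 2 describes the system, states Theorem \ref{main} and compares our argument with earlier ones. Section 3 introduces a class of decreasing functions and derives the theorem from three statements about it. These are proved in Section 4.

\section{Setting and statement of the main result}
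\subsection{The random map}
Let $m$ be Lebesgue measure on $I=[0,1]$, and write $m(f)=\int_0^1 f\,dm$. The Liverani--Saussol--Vaienti map with parameter $a>0$ is
\begin{equation}\label{eq:lsv}
T_a(x)=\begin{cases}x\,(1+(2x)^a),&0\le x\le\frac12,\\ 2x-1,&\frac12<x\le1.\end{cases}
\end{equation}
Fix $r\ge2$, parameters $0<\alpha_1<\dots<\alpha_r$ with $\alpha_1<1$, and positive numbers $p_1,\dots,p_r$ with sum $1$. At each step the random map applies $T_{\alpha_i}$ with probability $p_i$. Throughout,
$$\alpha:=\alpha_1,\qquad \gamma:=\frac1\alpha-1>0.$$

\subsection{The skew product}
Cut $I$ into consecutive intervals $\Omega_1,\dots,\Omega_r$ of lengths $p_1,\dots,p_r$, and let $\varphi$ send each of them onto $I$ by an increasing affine map. Conventions at endpoints affect only null sets and will be ignored. The annealed dynamics is that of
$$S:I\times I\to I\times I,\qquad S(x,\omega)=(T_{\alpha_i}(x),\varphi(\omega))\quad\text{for }\omega\in\Omega_i.$$

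\begin{definition}
Given an $S$-invariant probability measure $\nu$, and functions $\phi\in L^\infty(\nu)$ and $\psi\in L^1(\nu)$, put
$$\Cor_n(\phi,\psi):=\int\phi\circ S^n\cdot\psi\,d\nu-\int\phi\,d\nu\int\psi\,d\nu.$$
\end{definition}

\subsection{The main result}
\begin{theorem}\label{main}
In the setting above:
\begin{enumerate}
\item there is exactly one $S$-invariant probability measure $\nu$ that is absolutely continuous with respect to $m\times m$;
\item $S$ is mixing with respect to $\nu$;
\item if $\phi\in L^\infty(I\times I,m\times m)$ and $\psi$ is H\"older continuous on $I\times I$, with any exponent, then
$$|\Cor_n(\phi,\psi)|\le C_\psi\|\phi\|_\infty\,n^{1-\frac1\alpha}\qquad(n\ge1),$$
where $C_\psi$ does not depend on $\phi$ or $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{BBD} is the case $r=2$, $\alpha_2=\beta\le1$. The condition $\beta\le1$ enters there through the distortion estimate, and plays no part here. Like that theorem, Theorem \ref{main} asserts an upper bound only.
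\end{remark}

\begin{remark}
The later proofs of such results that we know of also rely on a first return map with bounded distortion. Bahsoun and Bose \cite{BB} refine the return time estimates on the same tower. Bose, Quas and Tanzi \cite{BQT} allow general parameter distributions, including parameters above $1$. For a compact parameter range they combine a direct distortion bound with Hoeffding's inequality and the operator renewal theorem of \cite{G}. Korepanov and Lepp\"anen \cite{KL1,KL2} treat nonstationary compositions by coupling at return times. The cone method avoids inducing, but its nonstationary version \cite{AHNTV} keeps the logarithm of \cite{LSV} and gives the exponent of the slowest map.
\end{remark}

\begin{remark}
Several of our ingredients are borrowed. The use of decreasing densities and of lower bounds for the iterates of convex maps goes back to Lasota and Yorke \cite{LY}; see \cite{IT} for invariant measures of random convex maps. The class $\K$ below is a relaxed form of the cone of \cite{LSV}. The closest arguments are those of Cui \cite{C} and Cui and Lepp\"anen \cite{CL}, who couple decreasing densities and obtain exponential rates when the origin is repelling, uniformly or on average. In particular, Lemma \ref{lem:lower} is a counterpart of the lower bound in \cite[Section 3]{CL}. Time blocks of varying length are used with cones on towers in \cite{BM}, and an absorption step like the one ending the proof of Proposition \ref{prop:memory}(1) appears in \cite[Lemma A.1]{KW}. Approximation on cylinders, with an error governed by the number of returns, is standard for towers; see for example \cite{KKM}.

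Our contribution is the way these are combined. The inequality \eqref{eq:step} controls the mass near the indifferent point for the averaged operator, and the recursion \eqref{eq:rec} turns this control into the exact exponent.
\end{remark}

\section{Monotone densities for $S$}
\subsection{Notation}
The left branch of $T_{\alpha_i}$ is an increasing convex bijection $[0,\frac12]\to I$ with derivative between $1$ and $2+\alpha_i$. Let $g_i$ be its inverse, and let $g_0(x)=(1+x)/2$ be the inverse of the common right branch. Thus each $g_i$ is increasing, each $g_i'$ is nonincreasing, and
\begin{equation}\label{eq:der}
0<g_i'\le1,\qquad g_0'=\tfrac12,\qquad g_1'\ge\tfrac13 .
\end{equation}
Let $\xi_i:I\to\Omega_i$ be the inverse of $\varphi|_{\Omega_i}$. The map $S$ has $2r$ inverse branches
$$\sigma(x,\omega)=(g(x),\xi_i(\omega)),\qquad 1\le i\le r,\quad g\in\{g_i,g_0\}.$$
We call $\sigma$ a \emph{right} branch if $g=g_0$ and a \emph{left} branch otherwise. The transfer operator of $S$ with respect to $m\times m$ is
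$$\LL=\sum_\sigma\LL_\sigma,\qquad \LL_\sigma u(x,\omega)=p_i\,g'(x)\,u(\sigma(x,\omega)).$$
By change of variables, $\int\phi\circ S\cdot u\,d(m\times m)=\int\phi\cdot\LL u\,d(m\times m)$ for bounded $\phi$ and integrable $u$. We regard functions of $x$ as functions on $I\times I$. On these, $\LL$ acts as
\begin{equation}\label{eq:P}
Pf=Lf+\tfrac12\,f\circ g_0,\qquad\text{where}\quad Lf:=\sum_{i=1}^r p_i\,g_i'\cdot f\circ g_i
\end{equation}
is the contribution of the left branches. The operator $P$ is positive and $m(Pf)=m(f)$.

A \emph{$k$-cylinder} is a rectangle $Z=\sigma_1\circ\dots\circ\sigma_k(I\times I)$. The $k$-cylinders partition $I\times I$ up to a null set, and
\begin{equation}\label{eq:cyl}
\LL^k(\mathbf 1_Zu)=\LL_{\sigma_k}\cdots\LL_{\sigma_1}u.
\end{equation}
Let
$$N_k(z):=\#\{0\le j<k:\ S^jz\in(\tfrac12,1]\times I\}.$$
Almost everywhere on $Z$, this is the number of right branches among $\sigma_1,\dots,\sigma_k$. The width of $Z$ is at most $2^{-N_k}$ by \eqref{eq:der}, and its height is at most $(\max_i p_i)^k$. Since $N_k\le k$, in the maximum norm we have
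\begin{equation}\label{eq:diam}
\operatorname{diam}Z\le\lambda^{N_k},\qquad\lambda:=\max\{\tfrac12,p_1,\dots,p_r\}<1.
\end{equation}

\subsection{A class of decreasing functions}
Let $\D$ be the cone of nonnegative, nonincreasing, integrable functions on $(0,1]$. If $f\in\D$, then both $g_i'$ and $f\circ g_i$ are nonnegative and nonincreasing. Hence
\begin{equation}\label{eq:cone}
\text{each of the operators $\LL_\sigma$, $L$, $P$ maps $\D$ into $\D$.}
\end{equation}
Fix the constants
$$c:=\frac{p_1}2,\qquad A:=\frac1{(1-\alpha)c},\qquad B:=A\,(\alpha c)^{-\gamma},$$
so that $B\ge A\ge1$, and define
$$\K:=\Big\{f\in\D:\ m(f)\le1\ \text{ and }\int_0^xf\,dm\le Ax^{1-\alpha}\text{ for all }x\in I\Big\}.$$
The constant function $1$ belongs to $\K$. We deliberately do not normalize the mass, so that
\begin{equation}\label{eq:solid}
f\in\K,\quad u\in\D,\quad u\le f\ \text{a.e.}\qquad\Longrightarrow\qquad u\in\K.
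\end{equation}

\subsection{Using $\K$ to prove Theorem \ref{main}}
We need three facts.
\begin{itemize}
\item[(A)] There is a constant $C$ such that $\|P^n(f_1-f_2)\|_{L^1(m)}\le Cn^{-\gamma}$ for all $n\ge1$ and all $f_1,f_2\in\K$ with $m(f_1)=m(f_2)$.
\item[(B)] There is $h\in\K$ with $m(h)=1$ such that $Ph=h$ and $h>0$ almost everywhere. Thus $d\nu:=h\,d(m\times m)$ is an $S$-invariant probability measure equivalent to $m\times m$.
\item[(C)] For each $\theta\in(0,1)$, we have $\int\theta^{N_k}\,d\nu=\mathcal O(k^{-\gamma})$.
\end{itemize}
Proposition \ref{prop:memory} gives (A) and (B), and Proposition \ref{prop:visits} gives (C).

\begin{proof}[Proof of Theorem \ref{main}]
Take $\nu$ from (B). We will use the trivial bound
\begin{equation}\label{eq:trivial}
|\Cor_n(\phi,\psi)|\le2\|\phi\|_\infty\|\psi\|_{L^1(\nu)}.
\end{equation}
We begin with (3), where we may assume $n\ge2$. Since $\Cor_n(\phi,\cdot)$ is linear and vanishes on constants, we may also assume that $0\le\psi\le1$ and $|\psi(z)-\psi(z')|\le|z-z'|^\eta$ for some $\eta>0$. Put $k=\lfloor n/2\rfloor$, and let $\psi_k$ take the value $\inf_Z\psi$ on each $k$-cylinder $Z$. By \eqref{eq:diam}, $0\le\psi-\psi_k\le\lambda^{\eta N_k}$ almost everywhere.

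By \eqref{eq:cyl} and \eqref{eq:cone}, the function
$$f:=\LL^k(\psi_kh)=\sum_Z\big(\inf\nolimits_Z\psi\big)\,\LL^k(\mathbf 1_Zh)$$
depends only on $x$ and belongs to $\D$. Moreover $f\le\LL^kh=h$ and $m(f)=\int\psi_k\,d\nu\le1$. By \eqref{eq:solid}, both $f$ and $m(f)h$ lie in $\K$, and they have the same integral. Now
$$\Cor_n(\phi,\psi_k)=\int\phi\cdot P^{n-k}\big(f-m(f)h\big)\,d(m\times m).$$
Apply (A) to this term and \eqref{eq:trivial} to $\psi-\psi_k$. This gives
$$|\Cor_n(\phi,\psi)|\le\|\phi\|_\infty\Big(C(n-k)^{-\gamma}+2\int\lambda^{\eta N_k}\,d\nu\Big),$$
and (3) follows from (C) with $\theta=\lambda^\eta$.

H\"older functions are dense in $L^1(\nu)$. So (3) and \eqref{eq:trivial} imply that $\Cor_n(\phi,\psi)\to0$ for all $\phi\in L^\infty(\nu)$ and $\psi\in L^1(\nu)$, which proves (2).

Finally, let $\nu'$ be any absolutely continuous invariant probability measure. Since $h>0$, we can write $d\nu'=\psi\,d\nu$ with $\psi\in L^1(\nu)$. For bounded $\phi$, the quantity $\Cor_n(\phi,\psi)=\int\phi\,d\nu'-\int\phi\,d\nu$ is independent of $n$ and tends to $0$. Hence $\nu'=\nu$, which proves (1).
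\end{proof}

\section{Proofs}
\subsection{Estimates on decreasing densities}
\begin{proposition}\label{prop:memory}\leavevmode
\begin{enumerate}
\item There is a constant $C$ such that, whenever $f_1,f_2\in\K$ and $m(f_1)=m(f_2)$,
$$\|P^n(f_1-f_2)\|_{L^1(m)}\le Cn^{-\gamma}\qquad(n\ge1).$$
\item There are $h\in\K$ and $\delta>0$ such that $m(h)=1$ and $Ph=h\ge\delta$ almost everywhere.
\end{enumerate}
\end{proposition}

The proof uses three lemmas. The first compares the average left inverse branch with the single map
$$G:(0,1]\to(0,1],\qquad G(x):=x(1-cx^\alpha).$$

\begin{lemma}\label{lem:G}
For $x\in(0,1]$ and $n\ge0$,
\begin{itemize}
\item[(a)] $\sum_{i=1}^rp_ig_i(x)\le G(x)$;
\item[(b)] $A\,G(x)^{1-\alpha}+x\le Ax^{1-\alpha}$;
\item[(c)] $A\,(G^n(x))^{1-\alpha}\le B(n+1)^{-\gamma}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $y=g_1(x)$. Then $x=y+y(2y)^\alpha\le2y$, and therefore $x-y=y(2y)^\alpha\ge\frac12x^{1+\alpha}$. For $i\ge2$ use $g_i(x)\le x$.

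(b) The inequality $(1-s)^{1-\alpha}\le1-(1-\alpha)s$, with $s=cx^\alpha$, gives $G(x)^{1-\alpha}\le x^{1-\alpha}-(1-\alpha)cx$. Multiply by $A$.

(c) The inequality $(1-s)^{-\alpha}\ge1+\alpha s$ gives $G(x)^{-\alpha}\ge x^{-\alpha}+\alpha c$. Hence $(G^n(x))^{-\alpha}\ge1+n\alpha c\ge(n+1)\alpha c$. Raise this to the power $-\gamma$ and use $\alpha\gamma=1-\alpha$.
\end{proof}

\begin{lemma}\label{lem:mass}
We have $P\K\subset\K$. Moreover, for $f\in\K$, $n\ge0$ and $x\in(0,1]$,
\begin{align}
m(L^nf)&\le B(n+1)^{-\gamma},\label{eq:escape}\\
\int_0^xP^nf\,dm&\le B(n+1)^{-\gamma}+Ax^{1-\alpha}\,m(f).\label{eq:LY}
\end{align}
\end{lemma}
\begin{proof}
First let $f\in\D$. The function $F(x)=\int_0^xf\,dm$ is concave and nondecreasing, so Jensen's inequality and Lemma \ref{lem:G}(a) give
\begin{equation}\label{eq:jensen}
\int_0^xLf\,dm=\sum_{i=1}^rp_iF(g_i(x))\le F\Big(\sum_{i=1}^rp_ig_i(x)\Big)\le\int_0^{G(x)}f\,dm.
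\end{equation}
The other term in \eqref{eq:P} satisfies $\frac12f\circ g_0\le\frac12f(\frac12)\le m(f)$. Therefore
\begin{equation}\label{eq:step}
\int_0^xPf\,dm\le\int_0^{G(x)}f\,dm+x\,m(f)\qquad(f\in\D).
\end{equation}
For $f\in\K$, the right side is at most $Ax^{1-\alpha}$ by Lemma \ref{lem:G}(b). Hence $Pf\in\K$.

Next, by induction on $n$, for all $x\in(0,1]$,
$$\int_0^xL^nf\,dm\le F(G^n(x)),\qquad \int_0^xP^nf\,dm\le F(G^n(x))+Ax^{1-\alpha}m(f).$$
Both are trivial for $n=0$. The inductive step for the first is \eqref{eq:jensen} applied to $L^nf$. For the second, \eqref{eq:step} applied to $P^nf$ yields
$$\int_0^xP^{n+1}f\,dm\le F(G^{n+1}(x))+\big(A\,G(x)^{1-\alpha}+x\big)m(f),$$
and we use Lemma \ref{lem:G}(b) again. Finally, for $f\in\K$, Lemma \ref{lem:G}(c) gives $F(G^n(x))\le B(n+1)^{-\gamma}$.
\end{proof}

\begin{lemma}\label{lem:lower}
There are $\delta\in(0,1)$ and $C_1>0$ such that, for all $f\in\K$ and $k\ge0$,
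$$P^kf\ge\delta\,m(f)-C_1(k+1)^{-\gamma}\quad\text{on }(0,1].$$
\end{lemma}
\begin{proof}
The iterates $g_1^\ell(1)$ decrease to $0$, the only fixed point of $g_1$. Fix $\ell$ such that $\varepsilon:=g_1^\ell(1)$ satisfies $A\varepsilon^{1-\alpha}\le\frac12$, and set
$$\delta:=\tfrac12(p_1/3)^\ell,\qquad C_1:=B(\ell+1)^\gamma.$$
For $k<\ell$ the asserted lower bound is negative, so suppose that $k=n+\ell$ with $n\ge0$. The function $u=P^nf$ is nonnegative and nonincreasing, so by \eqref{eq:LY}
$$u(\varepsilon)\ge\int_\varepsilon^1u\,dm=m(f)-\int_0^\varepsilon u\,dm\ge\tfrac12m(f)-B(n+1)^{-\gamma}.$$
By \eqref{eq:der} and \eqref{eq:P}, $Pv\ge(p_1/3)\,v\circ g_1$ for every $v\ge0$. Since $g_1^\ell\le\varepsilon$, we obtain
$$P^kf=P^\ell u\ge2\delta\,u\circ g_1^\ell\ge2\delta\,u(\varepsilon)\ge\delta\,m(f)-B(n+1)^{-\gamma}.$$
The lemma follows because $k+1\le(\ell+1)(n+1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:memory}]
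(1) We measure the mass that has not been cancelled by time $n$ by
$$\rho_n:=\inf\{m(u_1):\ u_1,u_2\in\K,\ \ u_1-u_2=P^n(f_1-f_2)\}.$$
The pair $P^nf_1,P^nf_2$ is admissible, so $\rho_n\le1$. Every admissible pair satisfies $m(u_1)=m(u_2)$, and hence
$$\|P^n(f_1-f_2)\|_{L^1(m)}\le2\rho_n.$$

Let $0\le k\le n$, let $u_1,u_2$ be admissible at time $n-k$, and put
$$b:=\max\{0,\ \delta\,m(u_1)-C_1(k+1)^{-\gamma}\}.$$
The functions $P^ku_1-b$ and $P^ku_2-b$ are nonincreasing, and they are nonnegative by Lemma \ref{lem:lower}. By $P\K\subset\K$ and \eqref{eq:solid} they lie in $\K$, so they form an admissible pair at time $n$. Their common mass is $m(u_1)-b\le(1-\delta)m(u_1)+C_1(k+1)^{-\gamma}$. Taking the infimum over $u_1,u_2$ gives
\begin{equation}\label{eq:rec}
\rho_n\le(1-\delta)\rho_{n-k}+C_1(k+1)^{-\gamma}\qquad(0\le k\le n).
\end{equation}

Fix $t\in(0,1)$ so small that $\kappa:=(1-\delta)(1-t)^{-\gamma}<1$. For $n\ge1$ take $k=\lfloor tn\rfloor$. Then $n-k\ge(1-t)n>0$ and $k+1\ge tn$, so \eqref{eq:rec} implies
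$$n^\gamma\rho_n\le\kappa\,(n-k)^\gamma\rho_{n-k}+C_1t^{-\gamma}.$$
Thus the finite number $M_n:=\max_{1\le j\le n}j^\gamma\rho_j$ satisfies $M_n\le\kappa M_n+C_1t^{-\gamma}$. This proves (1) with $C=2C_1t^{-\gamma}/(1-\kappa)$.

\medskip

(2) Part (1), applied to $1$ and $P^j1$, gives $\|P^n1-P^{n+j}1\|_{L^1(m)}\le Cn^{-\gamma}$ for all $j\ge0$. So $P^n1$ converges in $L^1(m)$ to some $h$ with $m(h)=1$ and $Ph=h$. A subsequence converges almost everywhere, so $h$ has a version in $\D$. The integral bounds defining $\K$ pass to the limit, so $h\in\K$. Apply Lemma \ref{lem:lower} to $h$ and let $k\to\infty$ to get $h\ge\delta$ almost everywhere.
\end{proof}

\subsection{Visits to the right branch}
\begin{proposition}\label{prop:visits}
Let $d\nu=h\,d(m\times m)$, with $h$ from Proposition \ref{prop:memory}. For $\theta\in(0,1)$ and $k\ge1$,
$$\int\theta^{N_k}\,d\nu\le Bk^{-\gamma}\sum_{j\ge1}j^{1+\gamma}\theta^{j-1}.$$
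\end{proposition}
\begin{proof}
Up to a null set, $\{N_q=0\}$ is the union of the $q$-cylinders made of left branches only. By \eqref{eq:cyl} and \eqref{eq:escape},
$$\nu\{N_q=0\}=m(L^qh)\le B(q+1)^{-\gamma}\qquad(q\ge0).$$
Given $j\ge1$, put $q=\lfloor k/j\rfloor$. Then $N_k\ge\sum_{i=0}^{j-1}N_q\circ S^{iq}$. If $N_k<j$, one of these $j$ summands must vanish. Since $\nu$ is invariant and $q+1\ge k/j$,
$$\nu\{N_k<j\}\le j\,\nu\{N_q=0\}\le Bj^{1+\gamma}k^{-\gamma}.$$
Substitute this into $\int\theta^{N_k}\,d\nu\le\sum_{j\ge1}\theta^{j-1}\,\nu\{N_k<j\}$.
\end{proof}

\end{document}
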